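\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vspan}{\operatorname{span}}

\begin{document}

\title{Sufficiency of the Maxwell-Laman counts in $\ell_q$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C25, 05C50, 05B35}
\keywords{bar-joint framework, infinitesimal rigidity, normed space, spanning tree, symmetric framework}

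\begin{abstract}
The Maxwell-Laman counts say that the graph of an isostatic bar-joint framework in $\ell_q^d$, $q\neq2$, is $(d,d)$-tight. Kitson and Power conjectured the converse for $1<q<\infty$ and proved it in the plane. We prove the conjecture in every dimension for all $q$ which are not even integers, and for all even $q>(d-1)(2d-3)$, $q\ne2$. In dimension three we prove it in full. Thus only finitely many exponents remain in each dimension $d\geq4$. For non-integer $q$ we also characterise the graphs of centrally symmetric isostatic frameworks in every dimension.
\end{abstract}

\maketitle

\section{Introduction.}

Maxwell \cite{maxwell} observed that a rigid bar-joint framework needs enough bars to remove the degrees of freedom of its joints. In the Euclidean plane this count, together with the corresponding inequalities for subgraphs, characterises the graphs of isostatic (minimally infinitesimally rigid) frameworks. This is the theorem of Pollaczek-Geiringer \cite{pg} and Laman \cite{laman}. In Euclidean spaces of higher dimension the counts are not sufficient, although they are sufficient for body-bar frameworks \cite{tay}.

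Kitson and Schulze \cite{ks} established necessary counts for frameworks in all finite dimensional normed spaces, with and without symmetry. In a $d$-dimensional space with finitely many linear isometries, their non-symmetric counts say that the graph of a well-positioned isostatic framework is $(d,d)$-tight. For $d=2$ the converse was proved for the $\ell_q$ norms by Kitson and Power \cite{kp}, for polyhedral norms by Kitson \cite{kitson}, and for all non-Euclidean norms by Dewar \cite{dewar}. Dewar and Kitson \cite{dk} obtained characterisations for certain cylindrical spaces of dimension three and four.

Kitson and Power \cite[Remark 3.16]{kp} conjectured that the converse holds in $\ell_q^d=(\bR^d,\|\cdot\|_q)$ for all $d$ and all $q\in(1,\infty)$, $q\neq2$. Dewar, Kitson and Nixon \cite{dkn} verified it for $K_{2d}$ and, when $d=3$, for triangulations of the projective plane. They also proved the independence of $(d,d)$-sparse graphs of minimum degree at most $d+1$ and maximum degree at most $d+2$. The conjecture is recorded as open in \cite{st}, and in \cite{eks} it is noted that no characterisation was known for any $\ell_q$-space of dimension greater than two.

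In this paper we prove the conjecture whenever $q$ is not an even integer, whenever $q>(d-1)(2d-3)$, and whenever $d\leq3$ (Theorem~\ref{thm:main}). In particular, a graph has an isostatic placement in a smooth non-Euclidean space $\ell_q^3$ if and only if it is an edge-disjoint union of three spanning trees. We do not settle the even exponents $4\leq q\leq(d-1)(2d-3)$ in dimensions $d\geq4$.

In Section~\ref{sec:matrix} we reduce the problem to the non-vanishing of a determinant. In Section~\ref{sec:noneven} we treat exponents which are not even integers. Here the determinant is given by a different analytic function for each way of ordering the coordinates of the joints. We continue these functions to a common complex domain, and find an alternating sum of them which factorises over the vertices of the graph. For even exponents this sum is zero, and in Section~\ref{sec:even} we use instead an induction which exploits the symmetry between the coordinates. In Section~\ref{sec:symmetric} we complete the symmetry-extended counts of \cite{ks} to a characterisation in the case of an inversion. Finally, in Section~\ref{sec:further}, we describe the cases which remain.

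\section{The rigidity matrix in $\ell_q$-spaces.}
\label{sec:matrix}

Throughout, $q\in(1,\infty)$, $q\neq2$, and $s=q-1$. We write $[d]=\{1,\ldots,d\}$, and $a^{(s)}=\sgn(a)|a|^s$ for $a\in\bR$.

\subsection{Frameworks and counts.}
Let $G=(V,E)$ be a loopless multigraph with $V=[n]$. The ends of an edge $e$ are denoted $e^+$ and $e^-$, where $e^+>e^-$. For a vector $a$ indexed by $V$ we put $a_e=a_{e^+}-a_{e^-}$. Given scalars $z=(z_e^k)_{e\in E,\,k\in[d]}$, let $R(G,z)$ be the matrix of the linear map
\[
u=(u_v^k)_{v\in V,\,k\in[d]}\ \longmapsto\ \Big(\sum_{k=1}^d z_e^k\,u_e^k\Big)_{e\in E}.
\]
Its kernel contains the $d$-dimensional space of \emph{translations}, for which $u_v^k$ does not depend on $v$.

A \emph{framework} $(G,p)$ in $\ell_q^d$ consists of a simple graph $G$ and a \emph{placement} $p$ of its vertices at distinct points $p(v)=(x_v^1,\ldots,x_v^d)$. Up to a positive scaling of its rows, the differential at $p$ of the map which records the lengths of the edges is
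\[
R(G,p):=R(G,z),\qquad z_e^k=(x_e^k)^{(s)}.
\]
The trivial infinitesimal flexes in $\ell_q^d$ are the translations \cite{kp}. Thus $(G,p)$ is \emph{infinitesimally rigid} if $R(G,p)$ has rank $d(n-1)$. It is \emph{independent} if the rows of $R(G,p)$ are linearly independent, and \emph{isostatic} if it has both properties.

\begin{definition}
A multigraph $G$ is \emph{$(d,d)$-sparse} if $|E(H)|\leq d|V(H)|-d$ for every non-empty subgraph $H$. It is \emph{$(d,d)$-tight} if, in addition, $|E|=d|V|-d$.
\end{definition}

By a theorem of Nash-Williams \cite{nw}, a multigraph is $(d,d)$-sparse if and only if its edges can be partitioned into $d$ forests. Hence it is $(d,d)$-tight if and only if its edges can be partitioned into $d$ spanning trees.

\subsection{The determinant of a tight graph.}
Suppose $G$ is $(d,d)$-tight. If $N^1,\ldots,N^d$ are $|E|\times(n-1)$ matrices then the Laplace expansion gives
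\begin{equation}
\label{eq:laplace}
\det\big[\diag(z^1)N^1\ \cdots\ \diag(z^d)N^d\big]
=\sum_{(S_1,\ldots,S_d)}\pm\prod_{k=1}^d\Big(\det N^k_{S_k}\prod_{e\in S_k}z_e^k\Big).
\end{equation}
Here the sum is over the ordered partitions of $E$ into sets of size $n-1$, the sign depends only on the partition, and $N_S$ is the submatrix of $N$ with rows $S$.

Let $\chi$ be the matrix of the map $a\mapsto(a_e)_{e\in E}$ on the vectors with $a_1=0$, and let $D_G(z)$ be the determinant \eqref{eq:laplace} with every $N^k$ equal to $\chi$. Then $D_G(z)\neq0$ if and only if the kernel of $R(G,z)$ consists of translations. Since $\det\chi_S\neq0$ exactly when $S$ is a spanning tree, the monomials of $D_G$ correspond to the ordered partitions of $E$ into spanning trees. In particular, $D_G$ is a non-zero polynomial, as is well known \cite{whiteley}. Our task is to show that it remains non-zero when $z_e^k=(x_e^k)^{(s)}$.

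\section{Exponents which are not even integers.}
\label{sec:noneven}

In this section $G$ is a simple $(d,d)$-tight graph and $\zeta=e^{-i\pi q}$. Note that $\zeta=1$ only if $q$ is an even integer.

\subsection{Continuation to a common domain.}
We use the holomorphic branch of $a^s$ with $-\pi/2<\arg a<3\pi/2$. For real $a$ we then have $a^{(s)}=a^s$ if $a>0$ and $a^{(s)}=\zeta a^s$ if $a<0$. For a linear order $\prec$ on $V$ and an edge $e$, define
\[
\omega_\prec(e)=\begin{cases}1&\text{if }e^-\prec e^+,\\ \zeta&\text{otherwise.}\end{cases}
\]
Let $\Omega$ be the set of all $x\in\bC^{V\times[d]}$ such that $\operatorname{Im}x_e^k>0$ for all $e$ and $k$. This set is open and convex, and it contains the point with $x_v^k=iv$.

\begin{lemma}
\label{lem:continue}
Suppose $G$ has no isostatic placement in $\ell_q^d$. Then, for all linear orders $\prec_1,\ldots,\prec_d$ on $V$, the function
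\[
F(x)=D_G\Big(\big(\omega_{\prec_k}(e)\,(x_e^k)^s\big)_{e,k}\Big)
\]
vanishes on $\Omega$.
\end{lemma}

\begin{proof}
Let $C$ be the non-empty open set of real points $x$ for which each function $v\mapsto x_v^k$ is strictly increasing with respect to $\prec_k$. Each point of $C$ is a placement, and satisfies $\omega_{\prec_k}(e)(x_e^k)^s=(x_e^k)^{(s)}$. Hence $F$ vanishes on $C$. Since $F$ is holomorphic on a small complex ball centred at a point of $C$, it vanishes on that ball. The ball meets $\Omega$, as we see by adding $i\delta v$ to each coordinate $x_v^k$ of its centre, with $\delta>0$ small. The identity theorem completes the proof.
\end{proof}

\subsection{An alternating sum over orders.}
Let $T$ be a spanning tree of $G$ with its edges listed as $t_1,\ldots,t_{n-1}$. The edge $t_j$ joins two components of the spanning forest with edges $t_1,\ldots,t_{j-1}$. Denote their vertex sets by $A_j$ and $B_j$, where $1\notin B_j$, and let $E_j$ be the set of edges of $G$ between $A_j$ and $B_j$. The sets $E_1,\ldots,E_{n-1}$ partition $E$, and $t_j\in E_j$. Let $N$ be the $|E|\times(n-1)$ matrix whose $j$-th column is the indicator vector of $E_j$.

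Each $\epsilon\in\{0,1\}^{n-1}$ determines a linear order on $V$ as follows. For $j=1,\ldots,n-1$ in turn, concatenate the orders already built on $A_j$ and $B_j$, putting $A_j$ first if $\epsilon_j=0$ and $B_j$ first if $\epsilon_j=1$. Write $\omega_\epsilon$ for the function $\omega_\prec$ of this order, and $|\epsilon|=\sum_j\epsilon_j$. Alternating sums over the chambers adjacent to a flag, such as the one below, go back to Varchenko and Gelfand \cite{vg}.

\begin{lemma}
\label{lem:alternate}
For every $S\subseteq E$ with $|S|=n-1$,
\[
\sum_{\epsilon}(-1)^{|\epsilon|}\det\chi_S\prod_{e\in S}\omega_\epsilon(e)=\pm(1-\zeta)^{n-1}\det N_S,
\]
where the sign does not depend on $S$.
\end{lemma}

\begin{proof}
For $e\in E_j$ put $\sigma_e=1$ if $e^+\in B_j$ and $\sigma_e=-1$ otherwise. The number $\omega_\epsilon(e)$ depends only on $\epsilon_j$, and its value for $\epsilon_j=0$ minus its value for $\epsilon_j=1$ is $\sigma_e(1-\zeta)$.

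If $S$ is disjoint from some $E_j$ then both sides vanish. Otherwise $S=\{e_1,\ldots,e_{n-1}\}$ with $e_j\in E_j$, and we may list the rows of both $\chi_S$ and $N_S$ in this order. Then $\det N_S=1$ and the left hand side is
\[
(1-\zeta)^{n-1}\det\chi_S\prod_j\sigma_{e_j}.
\]
Let $B$ be the square matrix whose columns are the indicator vectors of $B_1,\ldots,B_{n-1}$ in $V\setminus\{1\}$. If $l>j$ then $B_l$ contains both or neither of the ends of $e_j$. Hence $\chi_SB$ is triangular, with diagonal entries $\sigma_{e_j}$. Both matrices have integer entries, so $\det B=\pm1$ and $\det\chi_S\prod_j\sigma_{e_j}=\det B$.
\end{proof}

\begin{theorem}
\label{thm:noneven}
If $q\in(1,\infty)$ is not an even integer then every simple $(d,d)$-tight graph has an isostatic placement in $\ell_q^d$.
\end{theorem}

\begin{proof}
Partition $E$ into spanning trees $T_1,\ldots,T_d$. List the edges $t$ of each $T_k$ so that $t^+$ is non-decreasing, and let $N^k$ be the resulting matrix $N$. Put
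\[
M(z)=\big[\diag(z^1)N^1\ \cdots\ \diag(z^d)N^d\big],
\]
and for $x\in\Omega$ write $x^s$ for the array $((x_e^k)^s)_{e,k}$.

Suppose $G$ has no isostatic placement. Apply Lemma~\ref{lem:continue} with $\prec_k$ the order determined by $T_k$ and $\epsilon^k\in\{0,1\}^{n-1}$. Multiply by $(-1)^{|\epsilon^1|+\cdots+|\epsilon^d|}$ and sum over all $\epsilon^1,\ldots,\epsilon^d$. By \eqref{eq:laplace} and Lemma~\ref{lem:alternate}, we obtain
\[
(1-\zeta)^{d(n-1)}\det M(x^s)=0\qquad\text{for all }x\in\Omega.
\]
As $\zeta\neq1$, it suffices to show that $\det M(x^s)$ is not identically zero.

Index the $j$-th column of $\diag(z^k)N^k$ by the $j$-th edge of $T_k$, so that both the rows and the columns of $M(z)$ are indexed by $E$. If $t\in T_k$ then the $(e,t)$ entry is either $z_e^k$ or $0$, and the $(t,t)$ entry is $z_t^k$. By our choice of listing, the two components joined by $t$ lie in $\{1,\ldots,t^+\}$. Thus the $(e,t)$ entry is $0$ whenever $e^+>t^+$. It follows that $M(z)$ is block triangular and
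\[
\det M(z)=\prod_{v\in V}\det M_v(z),
\]
where $M_v(z)$ is the principal submatrix indexed by the edges with $e^+=v$.

Each variable $z_e^k$ occurs in exactly one entry of $M(z)$. The product of the diagonal entries of $M_v(z)$ therefore cannot cancel, and $\det M_v(z)$ is a non-zero polynomial in the variables $z_e^k$ with $e^+=v$. Since $G$ is simple, the corresponding linear forms $x_e^k=x_v^k-x_{e^-}^k$ are linearly independent. Their $s$-th powers therefore fill an open set as $x$ ranges over $\Omega$. So each $\det M_v(x^s)$ is a non-zero holomorphic function on the connected set $\Omega$, and the same is true of their product.
\end{proof}

\section{Even exponents.}
\label{sec:even}

Until Theorem~\ref{thm:main}, $q\geq4$ is an even integer. Thus $s\geq3$ is odd and $a^{(s)}=a^s$.

\subsection{Free edges and balanced partitions.}
Our induction takes place in a larger class of graphs.

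\begin{definition}
A \emph{mixed graph} is a loopless multigraph in which some edges are designated as \emph{free}, and no two of the remaining edges are parallel. We attach to it indeterminates $x_v^k$ for each vertex $v$ and $z_e^k$ for each free edge $e$, and we put $z_e^k=(x_e^k)^s$ for the remaining edges. A $(d,d)$-tight mixed graph is \emph{non-singular} if $D_G(z)\neq0$ with these entries.
\end{definition}

Non-singularity does not depend on the labelling of the vertices. In this subsection and the next, $G$ is a non-singular mixed graph with $n\geq2$, the vertex $v=n$ has degree $m\leq2d-1$, and all the edges $e_i=vw_i$, $i\in[m]$, are free. We write $z_i^k$ for $z_{e_i}^k$ and put $r=m-d$, so that $0\leq r\leq d-1$.

Let $K$ be the field of rational functions over $\bQ$ in the indeterminates of $G-v$ and in $m$ spare $d$-tuples of indeterminates. Let $\F$ be the $K$-space of vectors $u\in\ker R(G-v,z)$ with $u_1=0$. The rows of $R(G-v,z)$ are independent, so
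\[
\dim\F=d(n-2)-\big(d(n-1)-m\big)=r.
\]
Define $f_i^k\in\F^*$ by $f_i^k(u)=u_{w_i}^k$. Up to a non-zero factor in $K$, the polynomial $D_G$ is the determinant $\Delta$ of the $m$ linear forms
\begin{equation}
\label{eq:local}
(t,u)\longmapsto\sum_{k=1}^d z_i^k\big(t^k-f_i^k(u)\big),\qquad i\in[m],
\end{equation}
on $K^d\oplus\F$. Expanding each row, we have
\begin{equation}
\label{eq:expand}
\Delta=\sum_{\cS}c_\cS\prod_{k=1}^d\prod_{i\in S_k}z_i^k,\qquad c_\cS\in K,
\end{equation}
where $\cS=(S_1,\ldots,S_d)$ runs over the ordered partitions of $[m]$, with empty parts allowed. Call $\cS$ \emph{basic} if $c_\cS\neq0$. Equivalently, the forms $t^k-f_i^k$ with $i\in S_k$ are a basis. This holds if and only if every $S_k$ is non-empty and
\[
\F^*=H^1(S_1)\oplus\cdots\oplus H^d(S_d),\qquad\text{where }H^k(S)=\vspan\{f_i^k-f_j^k:i,j\in S\}.
\]

A permutation $\sigma$ of $[d]$ acts on $K$ by permuting the superscripts of the indeterminates. The rule $(\sigma u)_w^{\sigma(k)}=\sigma(u_w^k)$ defines a semilinear bijection of $\F$, with $f_i^{\sigma(k)}(\sigma u)=\sigma(f_i^k(u))$. Consequently,
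\begin{equation}
\label{eq:symmetry}
\sum_{i,k}\lambda_{ik}f_i^k=0\quad\Longrightarrow\quad\sum_{i,k}\sigma(\lambda_{ik})f_i^{\sigma(k)}=0.
\end{equation}

\begin{lemma}
\label{lem:balanced}
There is a basic partition in which every part has size $1$ or $2$.
\end{lemma}

\begin{proof}
Choose a basic partition with as few singleton parts as possible, and suppose that some part has size at least $3$. Since $m\leq2d-1$, at least two parts are singletons. By \eqref{eq:symmetry} we may assume that $|S_1|\geq3$, $S_2=\{a\}$ and $S_3=\{b\}$. We work in the quotient $Q$ of $\F^*$ by $\sum_{k\geq4}H^k(S_k)$, which has dimension $\rho=|S_1|-1\geq2$. The implication \eqref{eq:symmetry} holds in $Q$ for permutations of $\{1,2,3\}$.

The points $f_i^1$, $i\in S_1$, are an affine basis of $Q$. Hence the hyperplanes $H^1(S_1\setminus\{i\})$ of $Q$ have zero intersection. If $f_a^2\neq f_b^2$ in $Q$ then, for some $i$, we obtain a basic partition on replacing $S_1,S_2,S_3$ by $S_1\setminus\{i\}$, $\{a,b\}$, $\{i\}$. This has fewer singletons. So $f_a^2=f_b^2$, and by symmetry $f_a^k=f_b^k$ in $Q$ for $k=1,2,3$.

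Put $g_i^k=f_i^k-f_a^k\in Q$. The vectors $g_i^1$, $i\in S_1$, span $Q$, so $(g_i^1)_{i\in I}$ is a basis for some $I=S_1\setminus\{i_0\}$. By symmetry, $(g_i^2)_{i\in I}$ and $(g_i^3)_{i\in I}$ are also bases. For distinct $k,l\in\{1,2,3\}$ write $g_i^l=\sum_{j\in I}X^{lk}_{ij}g_j^k$. Again by symmetry, the invertible matrices $X^{lk}$ all have their non-zero entries in the same positions.

If $J$ is a non-empty proper subset of $I$ then we may replace $S_1,S_2,S_3$ by
\[
\{i_0\},\qquad (I\setminus J)\cup\{a\},\qquad J\cup\{b\}.
\]
The new partition has fewer singletons and so is not basic. This says that the principal minor of $X^{32}$ indexed by $J$ is zero.

Consider the digraph on $I$ with an arc $ij$ whenever $X^{32}_{ij}\neq0$. It has a directed cycle (possibly a loop), since $X^{32}$ is invertible. A shortest directed cycle has no chords, so the principal minor on its vertices is non-zero. This cycle therefore passes through all of $I$, and there are no other arcs. Thus the non-zero entries of each $X^{lk}$ are in the positions $(i,\pi(i))$, for a single $\rho$-cycle $\pi$. Now $X^{31}=X^{32}X^{21}$ gives $\pi=\pi^2$, which contradicts $\rho\geq2$.
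\end{proof}

\subsection{Placing one vertex.}
Let $(\xi_i^1,\ldots,\xi_i^d)$, $i\in[m]$, be $m$ distinct $d$-tuples among the indeterminates which generate $K$. Let $\Delta(y)\in K[y_1,\ldots,y_d]$ be the result of substituting
\[
z_i^k=(y_k-\xi_i^k)^s
\]
into $\Delta$. We wish to show that $\Delta(y)\neq0$.

We will use two classical facts. First, any $s+1$ or fewer of the polynomials $(y-\eta)^s$, with distinct $\eta$, are linearly independent. Second, $h$ linearly independent complex polynomials have a non-zero Wronskian. At a point where this Wronskian is non-zero, no non-trivial linear combination of them vanishes to order $h$ or more.

\begin{lemma}
\label{lem:pairs}
Let $\xi_1,\ldots,\xi_\mu$ be indeterminates, where $\mu\geq2$ and $s\geq\binom{\mu}{2}$. Then the polynomials $(y-\xi_i)^s(y-\xi_j)^s$, $i<j$, are linearly independent over $\bQ(\xi_1,\ldots,\xi_\mu)$, modulo the polynomials in $y$ of degree at most $s$.
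\end{lemma}

\begin{proof}
We first choose distinct $\eta_1,\ldots,\eta_\mu\in\bC$ so that the polynomials $P_{ij}=(y-\eta_i)^s(y-\eta_j)^s$ are linearly independent. Given $\eta_1,\ldots,\eta_{l-1}$, choose a new point $\eta_l$ at which the Wronskian of the $P_{ij}$ with $i<j<l$ is non-zero. There are at most $s$ of these polynomials, so no non-trivial combination of them is divisible by $(y-\eta_l)^s$. The polynomials $P_{il}$, $i<l$, are all divisible by $(y-\eta_l)^s$, and they are independent because $l-1\leq s$. This completes the inductive step.

Put $h=\binom{\mu}{2}$. Choose $y_0$, different from every $\eta_i$, at which the Wronskian of all the $P_{ij}$ is non-zero. With $\theta_i=1/(\eta_i-y_0)$, the polynomial $P_{ij}(y_0+\tau)$ is a non-zero multiple of $(1-\theta_i\tau)^s(1-\theta_j\tau)^s$. These products are therefore independent modulo $\tau^h$. Equivalently, the $h\times h$ matrix of coefficients of $y^{2s},\ldots,y^{2s-h+1}$ in the polynomials $(y-\theta_i)^s(y-\theta_j)^s$ is invertible. It remains invertible when the $\theta_i$ are replaced by indeterminates, and $2s-h+1>s$.
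\end{proof}

\begin{proposition}
\label{prop:large}
If $s\geq m-1$ and $s\geq\binom{2r}{2}$ then $\Delta(y)\neq0$.
\end{proposition}

\begin{proof}
Let $\cS$ be as in Lemma~\ref{lem:balanced}, and let $W$ be the union of its parts of size $2$, so that $|W|=2r$. For $S\subseteq[m]$ put $P_S^k=\prod_{i\in S}(y_k-\xi_i^k)^s$. Choose $K$-linear functionals $\Lambda_k$ on $K[y_k]$ with $\Lambda_k(P^k_{S_k})=1$, as follows.
\begin{enumerate}[(i)]
\item If $|S_k|=1$, we require that $\Lambda_k(P^k_S)=0$ for all other singletons $S$. This is possible since $m\leq s+1$.
\item If $|S_k|=2$, we require that $\Lambda_k(P^k_S)=0$ for all singletons $S$ and for all other pairs $S\subseteq W$. This is possible by Lemma~\ref{lem:pairs}.
\end{enumerate}
Apply $\Lambda_1\otimes\cdots\otimes\Lambda_d$ to $\Delta(y)$, and suppose the term of $\cS'$ in \eqref{eq:expand} survives. Then $\cS'$ is basic, so its parts are non-empty, and (ii) gives $|S_k'|\geq|S_k|$ for every $k$. The sizes add up to $m$ in both partitions, so equality holds. By (i) the singleton parts of $\cS'$ agree with those of $\cS$. The other parts of $\cS'$ therefore lie in $W$, and (ii) gives $\cS'=\cS$. Hence the image of $\Delta(y)$ is $c_\cS\neq0$.
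\end{proof}

For $d=3$ this proposition applies to every $s\geq3$ unless $m=5$.

\begin{proposition}
\label{prop:five}
If $d=3$ and $m=5$ then $\Delta(y)\neq0$.
\end{proposition}

\begin{proof}
Vectors in $K^5$ are multiplied entrywise, and $\one$ is the all-ones vector. Put
\[
a_k=(\xi_i^k)_{i\in[5]},\qquad c_k=(y_k\one-a_k)^s,\qquad C_k=\vspan\{\one,a_k,a_k^2,a_k^3\}.
\]
Since the $\xi_i^k$ are indeterminates, any five or fewer distinct monomials in $a_1,a_2,a_3$ are linearly independent. In particular, each $C_k$ is a hyperplane and $a_2\notin C_3$. As $s\geq3$, the span of the coefficients of $c_k$ contains $C_k$.

Define $P_k:\F\to K^5$ by $P_ku=(f_i^k(u))_i$, and let $A_k=P_k\F+K\one$. A permutation $\sigma$ of $\{1,2,3\}$, acting entrywise, sends $a_k$ to $a_{\sigma(k)}$ and $A_k$ to $A_{\sigma(k)}$. So the $A_k$ have a common dimension. This is $2$ or $3$, because $r=2$ and a basic partition exists. For a basis $u,u'$ of $\F$, \eqref{eq:local} gives
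\[
\Delta(y)=\det\Big[c_1,\ c_2,\ c_3,\ \sum_kc_kP_ku,\ \sum_kc_kP_ku'\Big].
\]

Suppose first that $\dim A_k=3$. The coefficient of $y_1^{3s}$ is $\det[\one,c_2,c_3,P_1u,P_1u']$. The images of $C_2$ and $C_3$ in the plane $K^5/A_1$ are non-zero and together span it. Hence some element of $C_2$ and some element of $C_3$ are independent modulo $A_1$, and so this coefficient is non-zero.

Now suppose that $\dim A_k=2$ and, for a contradiction, that $\Delta(y)=0$. Choose any $b_k$ with $A_k=\vspan\{\one,b_k\}$. Modulo $\one$ we have $P_k=\phi_k(\cdot)\,b_k$ for some $\phi_k\in\F^*$, and so
\[
\Delta(y)=\sum_{k<l}\alpha_{kl}\det[c_1,c_2,c_3,b_kc_k,b_lc_l],\qquad
\alpha_{kl}=\phi_k(u)\phi_l(u')-\phi_l(u)\phi_k(u').
\]
By Lemma~\ref{lem:balanced} and symmetry, there is a basic partition with $|S_1|=|S_2|=2$. It follows that $\alpha_{12}\neq0$, that $b_1$ is not constant on $S_1$, and that $b_2$ is not constant on $S_2$.

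Monomials of degree greater than $s$ in both $y_1$ and $y_2$ occur only in the term with $(k,l)=(1,2)$. Taking the coefficients of $y_1^{2s}y_2^{2s-1}$ and $y_1^{2s}y_2^{2s-2}$, we find that $\Theta_1\wedge c=\Theta_2\wedge c=0$ for all $c\in C_3$, where
\[
\Theta_1=\one\wedge b_1\wedge a_2\wedge b_2,\qquad
\Theta_2=\one\wedge b_1\wedge\Big(\tbinom{s}{2}\,a_2^2\wedge b_2+s^2\,a_2\wedge a_2b_2\Big).
\]
Observe that a wedge of four vectors, one of which is $a_2$, must be zero if its wedge with all of $C_3$ is zero. Otherwise the four vectors would span $C_3$, which does not contain $a_2$. In particular, $\Theta_1=0$.

If $A_1\neq A_2$ then $\Theta_1=0$ gives $a_2\in A_1+A_2$. By symmetry, $A_k+A_l=\vspan\{\one,a_k,a_l\}$ for all $k\neq l$. Intersecting two of these spaces shows that $A_k=\vspan\{\one,a_k\}$, so we may take $b_k=a_k$. Then
\[
\Theta_2=\Big(s^2-\tbinom{s}{2}\Big)\,\one\wedge a_1\wedge a_2\wedge a_2^2\neq0,
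\]
contrary to the observation.

If $A_1=A_2$ then we may take $b_1=b_2=b$. This vector is non-constant on two disjoint pairs, so no four of its entries are equal. The observation, applied to $\Theta_2$, shows that $\one,b,a_k,a_kb$ are dependent for $k=2$, and hence by symmetry for $k=1$. Thus, for $k=1,2$, there is a non-zero polynomial $\alpha+\beta Y+\gamma X+\delta XY$ which vanishes entrywise at $(X,Y)=(a_k,b)$. If $\alpha\delta=\beta\gamma$ then it is a product of polynomials of degree at most one in $X$ and in $Y$. As the entries of $a_k$ are distinct, this would force four entries of $b$ to be equal. So $\alpha\delta\neq\beta\gamma$, and $b$ is the image of $a_k$ under a M\"obius transformation. But then $a_1$ and $a_2$ have the same cross-ratios, which is false.
\end{proof}

\subsection{The characterisation.}
The reduction in the next proof is the splitting-off operation for unions of spanning trees, as used by Tay \cite{tay2} and by Frank and Szeg\H{o} \cite{fs}.

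\begin{theorem}
\label{thm:even}
Let $q\geq4$ be an even integer. If $q>(d-1)(2d-3)$ or $d\leq3$, then every $(d,d)$-tight mixed graph is non-singular.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $G$ be a $(d,d)$-tight mixed graph with $n\geq2$. Its average degree is less than $2d$, so we may assume that $v=n$ has degree $m\leq2d-1$.

If we declare all the edges of $G$ to be free then we obtain a non-singular mixed graph. By Lemma~\ref{lem:balanced}, applied to this graph, $D_G$ has a monomial which corresponds to a partition of $E$ into spanning trees $T_1,\ldots,T_d$, each having one or two edges at $v$. Form $G'$ from $G-v$ by adding a free edge $ww'$ for each $T_k$ which has two edges $vw,vw'$ at $v$. Then $G'$ is an edge-disjoint union of $d$ spanning trees, so it is non-singular by induction.

Let $\widehat G$ be obtained from $G$ by declaring the edges at $v$ to be free. We claim that $\widehat G$ is non-singular. Specialise the entries so that the edges of $T_k$ at $v$ share a single $d$-tuple $\varphi_k$ of indeterminates. If there are two such edges, take $\varphi_k$ to be the $d$-tuple of the corresponding new edge of $G'$, and otherwise take a new $d$-tuple. Let $u$ be in the kernel of the resulting matrix. Subtracting the equations of $vw$ and $vw'$ gives $\varphi_k\cdot(u_w-u_{w'})=0$. Hence $u$ restricts to a translation of $G'$, which we may take to be zero. Then $\varphi_k\cdot u_v=0$ for all $k$, so $u_v=0$. This proves the claim.

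We now apply the previous subsection to $\widehat G$. Take $\xi_i^k=x_{w_i}^k$ if $e_i$ is not free in $G$, and use a spare $d$-tuple of indeterminates if $e_i$ is free in $G$. These tuples are distinct, since no two non-free edges are parallel. With $y_k=x_v^k$, the polynomial $\Delta(y)$ is, up to a non-zero factor, a specialisation of the determinant of the mixed graph $G$. It therefore suffices to show that $\Delta(y)\neq0$.

If $d\leq3$ then either $m\leq4$ and $r\leq1$, so that Proposition~\ref{prop:large} applies, or else Proposition~\ref{prop:five} applies. If $d\geq4$ then $s\geq(d-1)(2d-3)=\binom{2d-2}{2}\geq2d-2$, and Proposition~\ref{prop:large} applies.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $d\geq1$ and $q\in(1,\infty)$, $q\neq2$. Suppose that $q$ is not an even integer, or that $q>(d-1)(2d-3)$, or that $d\leq3$. Let $G$ be a finite simple graph.
\begin{enumerate}[(i)]
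\item $G$ has an isostatic placement in $\ell_q^d$ if and only if $G$ is $(d,d)$-tight.
\item $G$ has an independent placement in $\ell_q^d$ if and only if $G$ is $(d,d)$-sparse.
\item $G$ has an infinitesimally rigid placement in $\ell_q^d$ if and only if $G$ contains $d$ edge-disjoint spanning trees.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity in (i) and (ii) is the count of \cite{kp,ks}: the rows of a subgraph $H$ annihilate translations, and so have rank at most $d|V(H)|-d$. Sufficiency in (i) is Theorem~\ref{thm:noneven} if $q$ is not an even integer. Otherwise we apply Theorem~\ref{thm:even} with no free edges, and choose a placement at which the resulting non-zero real polynomial does not vanish.

For sufficiency in (ii), add isolated vertices so that $n\geq2d$. The $(d,d)$-sparse edge sets of $K_n$ are the independent sets of the union of $d$ copies of its cycle matroid, and $K_n$ contains $d$ edge-disjoint spanning trees. So $G$ is a subgraph of a simple $(d,d)$-tight graph, and (i) applies. Finally, (iii) follows from (i), since a framework is infinitesimally rigid if and only if it has a spanning isostatic subframework.
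\end{proof}

\section{Generic and centrally symmetric placements.}
\label{sec:symmetric}

In this section $q\in(1,\infty)$ is not an integer. In this case a simpler continuation argument is available, and it gives more.

\begin{lemma}
\label{lem:monodromy}
Let $L_1,\ldots,L_h$ be non-zero, pairwise non-proportional linear forms on a finite dimensional real vector space. Let $P$ be a non-zero polynomial of degree at most one in each of $h$ variables. Then $P(L_1^{(s)},\ldots,L_h^{(s)})$ is non-zero on a dense open set.
\end{lemma}

\begin{proof}
Otherwise this continuous function vanishes near a point $x$ at which no $L_j$ is zero. Absorbing signs into $P$, we may assume that every $L_j(x)$ is positive. For each $j$ there is a loop based at $x$, in the complement of the complexified hyperplanes, along which $L_j$ winds once around $0$ and the other forms have winding number zero. (Travel to a point near a general point of $L_j=0$, circle that hyperplane, and return.) Analytic continuation along these loops shows that $P$ vanishes on
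\[
\prod_{j=1}^h\big\{L_j(x)^s,\ e^{2\pi is}L_j(x)^s\big\}.
\]
Each factor has two elements, so $P=0$, a contradiction.
\end{proof}

Applying the lemma to $D_G$ and the forms $x_e^k$ gives the following.

\begin{corollary}
If $q$ is not an integer then the isostatic placements of a simple $(d,d)$-tight graph in $\ell_q^d$ form a dense open set.
\end{corollary}

Let $\gamma$ be an automorphism of order two of a simple graph $G$. For a $\gamma$-invariant subgraph $H$, let $V_\gamma(H)$ and $E_\gamma(H)$ be the sets of vertices and edges of $H$ which are mapped to themselves by $\gamma$. Condition (i) below consists of the counts obtained for an inversion in \cite[Section 4]{ks}. For the $\ell_1$- and $\ell_\infty$-planes, a characterisation was given in \cite{ks2}.

\begin{theorem}
\label{thm:inversion}
Let $d\geq2$ and suppose $q\in(1,\infty)$ is not an integer. There is an isostatic framework $(G,p)$ in $\ell_q^d$ with $p(\gamma v)=-p(v)$ for all $v\in V$ if and only if
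\begin{enumerate}[(i)]
\item $|E|=d(|V|-1)$ and $|E_\gamma(G)|=d(1-|V_\gamma(G)|)$, and
\item $|E(H)|-|E_\gamma(H)|\leq d\big(|V(H)|+|V_\gamma(H)|-2\big)$ for every non-empty $\gamma$-invariant subgraph $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a function on vertices or edges \emph{even} if $\gamma$ preserves it, and \emph{odd} if $\gamma$ changes its sign. If $p$ is odd then $R(G,p)=R_+\oplus R_-$, where $R_+$ maps even vectors $u$ to odd functions on $E$, and $R_-$ maps odd vectors to even functions. The same holds for every $\gamma$-invariant subgraph $H$.

Suppose $(G,p)$ is isostatic. For each $H$, the map $R_+$ is surjective and annihilates translations. Its domain has dimension $d(|V(H)|+|V_\gamma(H)|)/2$ and its target has dimension $(|E(H)|-|E_\gamma(H)|)/2$. This gives (ii), with equality when $H=G$. Together with $|E|=d(|V|-1)$, this equality gives (i).

Conversely, assume (i) and (ii). By (i), $\gamma$ fixes either one vertex and no edges, or no vertices and $d$ edges. Consider the multigraph whose vertices are the vertex orbits and whose edges are the edge orbits of size two. By (i) and (ii) it is $(d,d)$-tight, so its edges can be partitioned into $d$ spanning trees. If there is a fixed vertex then the preimage of each tree is a spanning tree of $G$. If not, each preimage consists of two disjoint trees interchanged by $\gamma$, and we join these by one of the $d$ fixed edges, using each fixed edge once. In both cases $E$ is partitioned into $\gamma$-invariant spanning trees $T_1,\ldots,T_d$.

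Parametrise the odd maps $p$ by the position of one vertex from each orbit of size two, and choose one edge $e$ from each edge orbit. Each form $x_e^k$ has the shape $\pm x_a^k\pm x_b^k$, $\pm x_a^k$ or $\pm2x_a^k$. The second shape requires a fixed vertex and the third a fixed edge, so these two do not both occur. As $G$ is simple, the forms are pairwise non-proportional.

Replace the numbers $(x_e^k)^{(s)}$, for the chosen edges, by indeterminates $z_e^k$. The decomposition $R_+\oplus R_-$ persists. By (i), both $R_-$ and the map induced by $R_+$ modulo translations have square matrices. Each has at most one row for each edge orbit, so its determinant has degree at most one in every $z_e^k$. Both determinants are non-zero, since if we put $z_e^k=1$ for $e\in T_k$ and $z_e^k=0$ otherwise then the kernel consists of translations. By Lemma~\ref{lem:monodromy}, both are non-zero for a dense open set of odd maps $p$. At most one vertex is fixed, so we may choose such a map $p$ to be injective.
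\end{proof}

\section{The remaining cases.}
\label{sec:further}

By Theorem~\ref{thm:main}, a counterexample to the conjecture of Kitson and Power would require $d\geq4$ and an even integer $q$ with $4\leq q\leq(d-1)(2d-3)$. The bound on $q$ enters the proof of Theorem~\ref{thm:even} only in showing that $\Delta(y)\neq0$. The full conjecture would therefore follow from an extension of Proposition~\ref{prop:five} to all $d$ and all $m\leq2d-1$. We do not know whether this extension holds.

Our arguments also leave open the sufficiency of the counts in $\ell_1^d$ and $\ell_\infty^d$ for $d\geq3$. For $q=1$ the factorisation in the proof of Theorem~\ref{thm:noneven} is still valid, but $s=0$, and the constant blocks $M_v$ may be singular.

\end{document}
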